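# Asymptotic behavior of solutions to the repulsive Schrödinger–Poisson equation in one and two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the large time behavior of the repulsive Schrödinger–Poisson equation in the dimensions where the Coulomb potential grows at infinity. On the line we treat every initial datum in $H^1$ with finite variance, with no smallness or symmetry assumption. The electric field approaches the kink-wave known from the Hunter–Saxton equation, the rescaled density converges in $L^1$ to a uniform slab fixed by the mass alone, and the wave function scatters in $L^2$ once an eikonal phase is removed. In the plane we treat small data. We find the exact decay rate $(t\sqrt{\log t})^{-1}$, convergence to a uniform disc, and modified scattering. The proofs use a formula for the Jacobian of the characteristics in terms of the mass they carry. On the line this is combined with a new monotonicity formula.

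## 1. Introduction

This paper concerns the behavior as $t\to+\infty$ of solutions to
$$
iu_t+\tfrac12\Delta u=Vu,\qquad V=\begin{cases}-\frac12|x|*|u|^2,& d=1,\\[2pt] -\frac1{2\pi}\log|x|*|u|^2,& d=2,\end{cases}\qquad u|_{t=0}=u_0. \tag{1.1}
$$
This is the mean-field model for quantum particles of equal charge in $\mathbb R^d$. We write $\rho=|u|^2$ for the density, $M=\int\rho\,dx$ for the conserved mass, and $E=-\nabla V$ for the field, so that $\operatorname{div}E=\rho$. The data are taken in
$$
\Sigma=\{u_0\in H^1(\mathbb R^d):\ |x|u_0\in L^2(\mathbb R^d)\},\qquad u_0\neq0 .
$$
Equation (1.1) is globally well posed in $H^1\cap L^2(\langle x\rangle dx)$ for $d=1$, and in $H^1\cap L^2(\log\langle x\rangle dx)$ for $d=2$; see [5, 18] and the earlier work [19]. The usual virial argument propagates the variance. Hence every $u_0\in\Sigma$ launches a unique solution $u\in C([0,\infty);\Sigma)$.

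For the three-dimensional Coulomb kernel, small solutions scatter after a logarithmic phase correction [12, 15]. More slowly decaying kernels $|x|^{-\gamma}$ require larger corrections [10]. Huang and Xie [13] recently reached $0<\gamma\le\frac12$ for small data, and Yang and You [21] treated small data for the soft Coulomb kernel on the line. All these kernels vanish at infinity, and the solution spreads at the free rate $t$.

The kernels in (1.1) are unbounded. Dolbeault and Rein [6] used time-dependent rescalings to obtain Lyapunov functionals and dispersion estimates for Vlasov–Poisson, Schrödinger–Poisson and related systems. For the classical Vlasov–Poisson system, convergence to a uniform slab is known on the line [1], and growth rates are known for radial solutions in the plane [3]; see also the discussion in [14]. For (1.1) itself we know of no result that identifies an asymptotic profile or proves any form of scattering, even for small data. Our aim is to supply such results.

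A scaling argument suggests the answer. A uniformly charged ball of radius $R(t)$ satisfies $R''=cR^{1-d}$. Thus $R\sim t^2$ on the line and $R\sim t\sqrt{\log t}$ in the plane. In both cases the repulsion eventually outweighs the initial velocities, so the limiting density should depend on $M$ only.

Gao, Liu and Wong [9] established this kind of universality for conservative solutions of the Hunter–Saxton equation, and we start from their idea. Each of their characteristics has constant acceleration, determined by the energy on its left. The Jacobian of the flow is therefore quadratic in $t$, with leading coefficient proportional to the energy density of the label. Dividing the density by the Jacobian cancels the initial data and leaves a kink-wave.

To transfer this idea to (1.1), consider the eikonal equation and its characteristics:
$$
S_t+\tfrac12|\nabla S|^2+V=0,\qquad S(0,x)=\tfrac12|x|^2, \tag{1.2}
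$$
$$
y_{tt}=E(t,y),\qquad y(\alpha,0)=y_t(\alpha,0)=\alpha . \tag{1.3}
$$
As long as $y(\cdot,t)$ is a diffeomorphism, we put
$$
w=e^{-iS}u,\qquad J=\det\nabla_\alpha y,\qquad b(\alpha,t)=J^{1/2}\,w(t,y(\alpha,t)). \tag{1.4}
$$
Then $|b|^2$ is the mass density of the label $\alpha$, and $\|b(t)\|_2^2=M$. In [9] the corresponding density is constant in time. Here dispersion moves mass across the characteristics, and the main task is to control this leakage.

Let $I=[-\frac M2,\frac M2]$ and $\kappa(\xi)=\max\{-\frac M2,\min\{\xi,\frac M2\}\}$.

**Theorem 1.1 (Kink-wave and error estimates).** *Let $d=1$ and $u_0\in\Sigma$. There is a constant $C$, depending only on $\|u_0\|_\Sigma$, such that for $t\ge1$*
$$
\big\|(x-\tfrac{t^2}2E)u\big\|_2\le Ct,\qquad \|(-i\partial_x-tE)u\|_2\le C, \tag{1.5}
$$
$$
\sup_x\big|E(t,x)-\kappa(2x/t^2)\big|\le Ct^{-2/3},\qquad \|u(t)\|_\infty\le Ct^{-2/3}. \tag{1.6}
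$$

**Remark (Optimality).** The function $\kappa$ is the kink profile of [9, Theorem 4.1], with the mass in place of the total energy. The first norm in (1.5) is the quadratic Wasserstein distance from $\rho$ to the uniform slab of density $2/t^2$. Its order cannot be improved when the momentum is nonzero, because $\int(x-\frac{t^2}2E)\rho\,dx=\int x\rho\,dx$ then grows linearly.

The second theorem gives strong convergence of the density and describes the wave function.

**Theorem 1.2 (Modified scattering for arbitrary data).** *Let $d=1$ and $u_0\in\Sigma$. Then (1.2) has a global classical solution, and the following hold for $t\ge1$.*

*(i) There is $b_\infty\in L^2(\mathbb R)$ with $\|b(t)-b_\infty\|_2\le Ct^{-1/3}$. Uniformly in $\alpha$,*
$$
y(\alpha,t)=(1+t)\alpha+\tfrac{t^2}2\,\Xi(\alpha)+O(t^{5/3}),\qquad \Xi(\alpha):=\int_{-\infty}^\alpha|b_\infty|^2-\tfrac M2 .
$$

*(ii) The density satisfies $\big\|\frac{t^2}2\rho(t,\frac{t^2}2\,\cdot)-\mathbf 1_I\big\|_1\le Ct^{-1/3}$.*

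*(iii) There is a function $\Omega$ with $|\Omega|=\mathbf 1_I$ such that*
$$
u(t,x)=\frac{\sqrt2}{t}\,e^{iS(t,x)}\,\Omega\Big(\frac{2x}{t^2}\Big)+o(1)\quad\text{in }L^2(\mathbb R),\ \text{as }t\to+\infty .
$$

In the plane $V$ is no longer concave, and we need a smallness assumption to keep the characteristics from crossing. Let $K(x)=x/(2\pi|x|^2)$ and $R(t)=(1+t)\sqrt{\log(1+t)}$. Let $B$ be the closed disc of area $M$ centered at the origin.

**Theorem 1.3 (Small data in the plane).** *There is $\varepsilon_0>0$ with the following property. Let $d=2$, $u_0\in\Sigma$ and $\|e^{-i|x|^2/2}u_0\|_{H^4}\le\varepsilon_0$. Then (1.2) has a global classical solution, and as $t\to+\infty$:*

*(i) $R(t)\|u(t)\|_\infty\to1$;*

*(ii) $\|R^2\rho(t,R\,\cdot)-\mathbf 1_B\|_1+\|R\,E(t,R\,\cdot)-K*\mathbf 1_B\|_\infty=O((\log t)^{-1/100})$;*

*(iii) $\|b(t)-b_\infty\|_{L^2\cap L^\infty}=O(t^{-1/2})$ for some $b_\infty$, and for each $\alpha$ the ratio $y(\alpha,t)/R(t)$ converges to a point of $B$.*

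**Remark (Scope).** The phase $S$ is defined through (1.2), and we do not construct wave operators. We do not claim that the exponents in (1.6) and in Theorems 1.2 and 1.3(ii) are optimal. General large data in the plane remain open.

**Remark (Origin of the tools).** Splitting $u$ into a real phase and a complex amplitude is due to Grenier [11]. It was used for the semiclassical and local theory of (1.1) in [16, 17], and a related splitting appears in [10]. The differential equation for the Jacobian is classical for the Euler–Poisson system [8]. The pairing argument in Section 3 adapts that of Tsutsumi and Yajima [20]. Lemma 4.2 is the inequality of [2] with an explicit constant. Recognizing the disc from a density bound and a second moment follows [4]. To our knowledge the monotonicity formula (2.6) is new.

Section 2 derives the monotonicity formula and proves Theorem 1.1. Section 3 proves Theorem 1.2, and Section 4 proves Theorem 1.3. The local theory needed in Section 4 is in the Appendix. Throughout, $T=1+t$.

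## 2. Asymptotic behavior and error estimates on the line

In this section and the next, $d=1$ and $C$ depends only on $\|u_0\|_\Sigma$.

### 2.1. Preliminaries

We have $E(t,x)=\int_{-\infty}^x\rho-\frac M2$ and $\rho\in C([0,\infty);H^1)$. So $E$ and $E_x=\rho$ are continuous, and bounded on bounded time intervals. Hence (1.3) has a global solution of class $C^1$.

**Lemma 2.1.** *For every $t\ge0$ the map $y(\cdot,t)$ is a diffeomorphism, and*
$$
J(\alpha,t)=1+t+\int_0^t(t-s)|b(\alpha,s)|^2\,ds. \tag{2.1}
$$
*Problem (1.2) has a global solution with $S,S_x\in C^1$. The function $a=S_{xx}$ satisfies*
$$
T^{-1}\le a(t,x)\le\max\Big\{1,\ \sup_{s\le t}\|u(s)\|_\infty\Big\}. \tag{2.2}
$$
*Moreover, $a(t,y)-T^{-1}$ and $J-T$ are $C^1$ functions of $t$ with values in $H^1(d\alpha)$.*

*Proof.* Differentiating (1.3) in $\alpha$ gives $J_{tt}=\rho(t,y)J$, with $J=J_t=1$ at $t=0$. Since $\rho\ge0$, the function $J$ remains positive and convex in $t$, so $J\ge T$. Thus $y(\cdot,t)$ is a diffeomorphism. The action formula
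$$
S(t,y)=\tfrac12|\alpha|^2+\int_0^t\big(\tfrac12|y_t|^2-V(s,y)\big)ds \tag{2.3}
$$
solves (1.2), with $S_x(t,y)=y_t$ and $a(t,y)=J_t/J$. Since $\rho(t,y)J=|b|^2$, we get (2.1).

Next, $(TJ_t-J)_t=T|b|^2\ge0$, which gives the lower bound in (2.2). The upper bound follows from
$$
\frac{d}{dt}a(t,y)=\rho(t,y)-a(t,y)^2,\qquad a|_{t=0}=1 . \tag{2.4}
$$
Finally, $\rho(t,y)$ is continuous in $t$ with values in the algebra $H^1(d\alpha)$. So (2.4) gives the stated regularity of $a$, and $J_t=aJ$ gives that of $J$. ∎

Formula (2.1) takes the place of the explicit quadratic Jacobian in [9]. Put $v=S_x$. It grows at most linearly in $x$, so $w\in C([0,\infty);H^1)$. By (1.1) and (1.2),
$$
v_t+vv_x=E,\qquad w_t+vw_x+\tfrac12aw=\tfrac i2w_{xx}. \tag{2.5}
$$

### 2.2. A monotonicity formula

The derivative of $\|w_x\|_2^2$ contains a term of no definite sign. The same term appears with the opposite sign in the derivative of $\frac14\|a_x\|_2^2$.

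**Lemma 2.2.** *The quantity $L(t)=\|w_x\|_2^2+\frac14\|a_x\|_2^2$ satisfies*
$$
L'=-2\int a|w_x|^2dx-\frac54\int a\,a_x^2\,dx. \tag{2.6}
$$
*Consequently, with $N=\|(\partial_x-ix)u_0\|_2$,*
$$
\|w_x(t)\|_2\le\frac NT,\qquad \int_0^\infty\Big(2T^2\!\int\big(a-\tfrac1T\big)|w_x|^2dx+\tfrac34T\|a_x\|_2^2\Big)dt\le N^2. \tag{2.7}
$$

*Proof.* The function $z=w_x\in C([0,\infty);L^2)$ is a distributional solution of
$$
z_t+vz_x+\tfrac12az-\tfrac i2z_{xx}=F,\qquad F=-az-\tfrac12a_xw\in L^\infty_{\rm loc}([0,\infty);L^2).
$$
We claim that $\frac d{dt}\|z\|_2^2=2\operatorname{Re}\int F\bar z$. To see this, mollify in $x$ to obtain $z^\eta$. Since $v_x$ is bounded, the commutators tend to zero in $L^1_{\rm loc}(L^2)$ by Friedrichs' lemma. Multiply by $\chi(x/r)\bar z^\eta$, where $\chi$ is a cutoff, and take real parts. The terms containing $\chi'$ are bounded by a multiple of $\int_{|x|>r}(|z^\eta|^2+|z_x^\eta|^2)$. Letting $r\to\infty$ and then $\eta\to0$ proves the claim.

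Since $\rho_x=2\operatorname{Re}(\bar zw)$, the claim reads
$$
\frac d{dt}\|w_x\|_2^2=-2\int a|w_x|^2-\frac12\int a_x\rho_x . \tag{2.8}
$$
Now let $a_\alpha=\partial_\alpha[a(t,y)]=Ja_x$. By (2.4), $\partial_ta_\alpha=J\rho_x-2aa_\alpha$. Since $\|a_x\|_2^2=\int a_\alpha^2J^{-1}d\alpha$ and $J_t=aJ$, we find
$$
\frac d{dt}\|a_x\|_2^2=2\int a_x\rho_x\,dx-5\int a\,a_x^2\,dx .
$$
Adding one quarter of this to (2.8) gives (2.6). Using $a\ge1/T$, we deduce
$$
(T^2L)'\le-2T^2\int\big(a-\tfrac1T\big)|w_x|^2-\tfrac34T\|a_x\|_2^2 .
$$
Since $L(0)=N^2$, (2.7) follows. ∎

### 2.3. Convergence to the kink-wave

*Proof of Theorem 1.1.* By (2.7), $\|u\|_\infty^2\le\|w\|_2\|w_x\|_2\le C/T$. Hence $a\le C$ by (2.2). Moreover,
$$
\|aw_x\|_2\le T^{-1}\|w_x\|_2+C\Big(\int\big(a-\tfrac1T\big)|w_x|^2\Big)^{1/2}.
$$
So (2.7) and the Cauchy–Schwarz inequality in time give
$$
\int_0^\infty\|aw_x\|_2\,dt\le C. \tag{2.9}
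$$

**Proof of (1.5).** The current is $q=\operatorname{Im}(\bar uu_x)=\rho v+j$, where $j=\operatorname{Im}(\bar ww_x)$. We have $\rho_t+q_x=0$ and $E_t=-q$, and therefore
$$
\rho E_t+qE_x=0 .
$$
This identity says that the mass to the left of a moving particle is constant. For $h=v-tE$ and for $h=x-\frac{t^2}2E$ we use
$$
\frac d{dt}\int h^2\rho=2\int h\,(\rho h_t+qh_x).
$$
This is justified by a spatial cutoff, whose error is at most a multiple of $\int_{|x|>r}\langle x\rangle|u||u_x|$.

For $h=v-tE$, (2.5) gives $\rho h_t+qh_x=aj$. Since $|j|\le|w||w_x|$, (2.9) yields
$$
\|(v-tE)u\|_2\le\|xu_0\|_2+\int_0^t\|aw_x\|_2\,ds\le C .
$$
Together with $-iu_x=vu-ie^{iS}w_x$, this proves the second bound in (1.5).

For $h=x-\frac{t^2}2E$ we have $\rho h_t+qh_x=\rho(v-tE)+j$. Hence
$$
\|hu\|_2\le\|xu_0\|_2+\int_0^t\big(\|(v-sE)u\|_2+\|w_x\|_2\big)ds\le CT .
$$

**Proof of (1.6).** Let $G(\xi)=E(t,t^2\xi/2)$. This function is continuous and nondecreasing, with limits $\pm M/2$. By (1.5),
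$$
\int(\xi-G)^2\,dG\le Ct^{-2}.
$$
Suppose $G(\xi_0)-\kappa(\xi_0)=\theta>0$. Then $\kappa(\xi_0)<M/2$, so $\xi_0\le\kappa(\xi_0)$. The set $\{\xi\le\xi_0:G(\xi)\ge G(\xi_0)-\theta/2\}$ has $dG$-measure $\theta/2$, and on it $G(\xi)-\xi\ge\theta/2$. Thus $\theta^3/8\le Ct^{-2}$. The case $G(\xi_0)<\kappa(\xi_0)$ is symmetric. This proves the first bound.

It follows that an interval of length $\ell$ carries mass at most $2\ell t^{-2}+Ct^{-2/3}$. Therefore
$$
|w(t,x)|^2\le\frac2\ell\int_x^{x+\ell}\rho+2\ell\|w_x\|_2^2\le C\big(t^{-2}+\ell^{-1}t^{-2/3}+\ell t^{-2}\big).
$$
The choice $\ell=t^{2/3}$ gives the second bound. ∎

## 3. Strong convergence and modified scattering on the line

The estimates of Section 2 give no uniform bound on $\partial_\alpha b$. We therefore compare $b(t)$ with $b(t_0)$ directly, by transporting $b(t_0)$ along the characteristics.

**Lemma 3.1.** *For $0\le t_0\le t$ and $T_0=1+t_0$, we have $\|b(t)-b(t_0)\|_2^2\le CT_0^{-2/3}$.*

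*Proof.* For $\beta\in H^1$ define $\psi$ by $\psi(t,y)=J^{-1/2}\beta(\alpha)$. Then $\psi_t+v\psi_x+\frac12a\psi=0$, and $\int b\bar\beta\,d\alpha=\int w\bar\psi\,dx$. If $\beta$ has compact support, then $\psi\in C(H^1)\cap C^1(L^2)$, and (2.5) gives
$$
\frac d{dt}\int b\bar\beta\,d\alpha=-\frac i2\int w_x\bar\psi_x\,dx .
$$
By Lemma 2.1, the map $\beta\mapsto\psi(t)$ is bounded on $H^1$, locally uniformly in $t$. So the integrated identity holds for every $\beta\in H^1$.

Take $\beta=b(t_0)$, so that $\psi(t_0)=w(t_0)$. Since $\|b(t)\|_2$ is constant,
$$
\|b(t)-b(t_0)\|_2^2=2\operatorname{Re}\int\big(b(t_0)-b(t)\big)\bar\beta\,d\alpha\le\int_{t_0}^t\|w_x\|_2\|\psi_x\|_2\,ds. \tag{3.1}
$$

It remains to bound $\psi_x$. From $a\ge1/T$ we get $J(t_0)/J(t)\le T_0/T$. Hence, by (1.6),
$$
\|\psi(t)\|_\infty\le(T_0/T)^{1/2}\|u(t_0)\|_\infty\le CT_0^{-1/6}T^{-1/2}.
$$
The function $p=J^{1/2}\psi_x(t,y)$ has $\|p\|_{L^2(d\alpha)}=\|\psi_x\|_2$, and it solves
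$$
p_t=-ap-\tfrac12J^{1/2}a_x\psi .
$$
Thus $\frac d{dt}(T\|\psi_x\|_2)\le\frac12T\|a_x\|_2\|\psi\|_\infty$. Using both parts of (2.7), we obtain
$$
T\|\psi_x(t)\|_2\le N+CT_0^{-1/6}\int_{t_0}^t(1+s)^{1/2}\|a_x\|_2\,ds\le CT_0^{-1/6}T^{1/2}.
$$
The right side of (3.1) is therefore at most $CT_0^{-1/6}\int_{t_0}^\infty(1+s)^{-3/2}ds\le CT_0^{-2/3}$. ∎

*Proof of Theorem 1.2.* **Proof of (i).** Lemma 3.1 gives $b_\infty$ and the rate of convergence. In particular, $\||b(t)|^2-|b_\infty|^2\|_1\le CT^{-1/3}$. Since
$$
y_{tt}=\int_{-\infty}^\alpha|b|^2-\tfrac M2=\Xi(\alpha)+O(T^{-1/3}),
$$
two integrations give the expansion of $y$.

**Proof of (ii).** By (2.1) and part (i),
$$
\big\|\tfrac2{t^2}(J-T)-|b_\infty|^2\big\|_{L^1(d\alpha)}\le Ct^{-1/3}. \tag{3.2}
$$
Hence
$$
\int\big(\rho-\tfrac2{t^2}\big)_+dx=\int\big(|b|^2-\tfrac2{t^2}J\big)_+d\alpha\le\big\||b|^2-\tfrac2{t^2}(J-T)\big\|_1\le Ct^{-1/3}.
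$$
Let $\rho_*=2t^{-2}\mathbf 1_I(2x/t^2)$, which has mass $M$. By (1.6), the mass of $\rho$ outside the support of $\rho_*$ is at most $Ct^{-2/3}$. Therefore $\|\rho-\rho_*\|_1=2\int(\rho-\rho_*)_+\le Ct^{-1/3}$.

**Proof of (iii).** The nondecreasing map $\Xi$ pushes $|b_\infty|^2d\alpha$ forward to Lebesgue measure on $I$. It is injective outside countably many intervals, on which $b_\infty=0$ almost everywhere. So there is a function $\Omega$ with $|\Omega|=\mathbf 1_I$ and $b_\infty=|b_\infty|\,\Omega(\Xi)$.

Put $\eta_t=2y(\cdot,t)/t^2$, and for $g\in L^2(\mathbb R)$ define
$$
U_tg=(\partial_\alpha\eta_t)^{1/2}g(\eta_t),\qquad U_\infty g=|b_\infty|\,g(\Xi).
$$
Each $U_t$ is an isometry of $L^2$, and $U_\infty$ is a contraction. By (i), $\eta_t\to\Xi$ locally uniformly. By (3.2), $(\partial_\alpha\eta_t)^{1/2}\to|b_\infty|$ in $L^2_{\rm loc}$. Hence $U_tg\to U_\infty g$ in $L^2_{\rm loc}$, first for $g\in C_c$ and then, by density, for every $g\in L^2$.

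For $g=\Omega$ we have $\|U_t\Omega\|_2^2=M=\|b_\infty\|_2^2$, so $U_t\Omega\to b_\infty$ in $L^2$. The change of variables $x=y(\alpha,t)$ shows that the $L^2$ norm of the remainder in (iii) equals $\|b(t)-U_t\Omega\|_2$. This tends to zero. ∎

## 4. Asymptotic behavior in the plane

### 4.1. Preliminaries

Let $d=2$. Put $s=\log T$ and $X=x/T$, and write
$$
\nabla S=X+P(s,X),\qquad w=T^{-1}\phi(s,X),\qquad\sigma=|\phi|^2,\qquad\mathcal E=K*\sigma=TE .
$$
Equations (1.1) and (1.2) become
$$
\begin{aligned}
&\phi_s+P\cdot\nabla\phi+\tfrac12\phi\operatorname{div}P=\tfrac i2e^{-s}\Delta\phi,&&\phi(0)=\phi_0:=e^{-i|x|^2/2}u_0,\\
&P_s+P\cdot\nabla P+P=\mathcal E,&&P(0)=0 .
\end{aligned}\tag{4.1}
$$
By the Appendix, this system has a local solution, which can be continued as long as $\|\phi\|_{H^4}+\|P\|_\infty+\|\nabla P\|_{H^4}$ stays bounded.

Let $Z(\alpha,s)=y/T$ be the flow of $P$, and let $\mathcal J=\det\nabla_\alpha Z=J/T^2$. Then $b=\mathcal J^{1/2}\phi(s,Z)$. Primes denote derivatives in $s$ at fixed $\alpha$. The matrix $A=\nabla P$ and the amplitude $b$ satisfy
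$$
A'+A+A^2=\nabla\mathcal E,\qquad b'=\tfrac i2e^{-s}\mathcal J^{1/2}(\Delta\phi)(s,Z). \tag{4.2}
$$
In particular $A$ is symmetric. Sup norms of matrices refer to the operator norm.

The next lemma is the planar counterpart of (2.1).

**Lemma 4.1.** *Let $\mu=|b|^2$ and $\omega=\operatorname{tr}A+\int_0^s\operatorname{tr}A^2\,dr$, evaluated along $Z$. Then*
$$
\mathcal Je^{\omega}=1+\int_0^s\mu e^\omega dr,\qquad \sigma(s,Z)=\frac{\mu e^{\omega}}{1+\int_0^s\mu e^\omega dr}. \tag{4.3}
$$

*Proof.* We have $(\log\mathcal J)'=\operatorname{tr}A$. The trace of (4.2) then gives $(\log\mathcal J+\omega)'=\sigma=\mu/\mathcal J$, that is, $(\mathcal Je^\omega)'=\mu e^\omega$. ∎

To use (4.3) we need $\int\|A\|_\infty^2\,ds<\infty$. This will follow because the constant $1/\pi$ below is smaller than $1/2$.

**Lemma 4.2.** *Let $0\le\sigma\in L^1\cap W^{1,\infty}(\mathbb R^2)$ and $0<r_1\le r_2$. Then*
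$$
\|\nabla(K*\sigma)\|_\infty\le\Big(\frac12+\frac1\pi\log\frac{r_2}{r_1}\Big)\|\sigma\|_\infty+r_1\|\nabla\sigma\|_\infty+\frac{\|\sigma\|_1}{2\pi r_2^2}.
$$

*Proof.* The matrix is symmetric, so it suffices to bound its quadratic form at a unit vector $e$. If $\theta$ is the angle from $e$ to $z$, this form equals
$$
\frac{\sigma(X)}2-\frac1{2\pi}\,{\rm p.v.}\!\int\frac{\cos2\theta}{|z|^2}\,\sigma(X-z)\,dz .
$$
On $|z|<r_1$, subtract $\sigma(X)$ from $\sigma(X-z)$. On $|z|>r_2$, use the $L^1$ norm. On each circle in between, $\sigma\ge0$ and $\int_0^{2\pi}(\cos2\theta)_\pm\,d\theta=2$, so the angular integral has modulus at most $2\|\sigma\|_\infty$. ∎

### 4.2. Global estimates

Let $\varepsilon=C_0\|\phi_0\|_{H^4}^2$, where $C_0\ge1$ is an absolute constant fixed below. Set
$$
\tau=1+\varepsilon s,\qquad\delta=\varepsilon^{3/4},\qquad\lambda(s)=\|A(s)\|_\infty,\qquad\Lambda(s)=\int_0^s\lambda\,dr .
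$$

**Proposition 4.3.** *If $\varepsilon$ is small enough, the solution of (4.1) is global, and*
$$
\lambda\le\delta\tau^{-0.53},\qquad\|\sigma\|_\infty\le2\varepsilon/\tau. \tag{4.4}
$$

*Proof.* We assume (4.4) on an interval $[0,s_0]$ and improve it there. The constants $C$, $C_1$, $C_2$ in this proof are absolute and independent of $C_0$.

**Step 1 (Derivatives).** Let $\Phi=\|\nabla^4\phi\|_2$ and $\mathcal A=\|\nabla^4A\|_2$, with full tensor norms. Apply $\nabla^4$ to the first equation in (4.1). The operator $P\cdot\nabla+\frac12\operatorname{div}P-\frac i2e^{-s}\Delta$ is skew. There are four terms in which exactly one derivative falls on $P$ in $P\cdot\nabla\phi$, and each is bounded by $\lambda|\nabla^4\phi|$. Hence
$$
\Phi'\le4\lambda\Phi+C\sum_{n=1}^4\big\||\nabla^nA|\,|\nabla^{4-n}\phi|\big\|_2 .
$$
By the Gagliardo–Nirenberg inequality $\|\nabla^ng\|_{8/n}\le C\|g\|_\infty^{1-n/4}\|\nabla^4g\|_2^{n/4}$, the $n$-th term is at most $C(\lambda\Phi)^{1-n/4}(\|\phi\|_\infty\mathcal A)^{n/4}$. The same inequality applied to the equation for $A$ gives
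$$
\mathcal A'\le-\mathcal A+C\lambda\mathcal A+C\|\phi\|_\infty\Phi .
$$
Let $m=(2\varepsilon/\tau)^{1/2}$, so that $\|\phi\|_\infty\le m$. By Young's inequality and the smallness of $\lambda$,
$$
\Phi'\le\tfrac{21}5\lambda\Phi+C_1m\mathcal A,\qquad\mathcal A'\le-\tfrac12\mathcal A+C_2m\Phi .
$$
Since $m$ decreases,
$$
(\Phi+2C_1m\mathcal A)'\le\big(\tfrac{21}5\lambda+C\varepsilon/\tau\big)\Phi .
$$
As $\mathcal A(0)=0$, Gronwall's inequality yields
$$
\Phi+2C_1m\mathcal A\le\|\phi_0\|_{H^4}\,\tau^Ce^{21\Lambda/5}. \tag{4.5}
$$
Using $\|\nabla\phi\|_\infty\le C\|\phi\|_\infty^{2/3}\Phi^{1/3}$, we obtain
$$
\|\nabla\sigma\|_\infty\le C\varepsilon\tau^Ce^{7\Lambda/5}. \tag{4.6}
$$

**Step 2 (Density).** We have $\Lambda\le\delta s$, $\mathcal J\le e^{2\delta s}$ and $\tau\le e^{\varepsilon s}$. So (4.2), (4.5) and the conservation of $\|\phi\|_2$ give, for small $\varepsilon$,
$$
\|b'(s)\|_{L^2\cap L^\infty}\le C\|\phi_0\|_{H^4}\,e^{-s/2}. \tag{4.7}
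$$
Thus $\mu\le C\|\phi_0\|_{H^4}^2$, and we fix $C_0$ so large that $\mu\le\varepsilon$. Also $|\mu(s)-\mu(r)|\le C\varepsilon e^{-r/2}$ for $r\le s$.

By (4.4), $|\omega|\le2\delta+C\delta^2/\varepsilon\le C\varepsilon^{1/2}$. Inserting these bounds into (4.3) gives
$$
\sigma(s,Z)\le\frac{\mu(s)e^{\omega(s)}}{1-C\varepsilon+\mu(s)\int_0^se^{\omega}dr}\le(1+C\varepsilon^{1/2})\frac{\mu(s)}{1+s\mu(s)}\le\frac{21}{20}\,\frac\varepsilon\tau. \tag{4.8}
$$
Since $Z(\cdot,s)$ is onto, this improves the second bound in (4.4).

**Step 3 (Field gradient).** Let $k(s)=\|\nabla\mathcal E(s)\|_\infty$ and $H(s)=\int_0^sk\,dr$. By (4.2) and $\lambda\le\delta$,
$$
\lambda(s)\le\int_0^se^{-(1-\delta)(s-r)}k(r)\,dr,\qquad\Lambda\le\frac H{1-\delta}. \tag{4.9}
$$
Apply Lemma 4.2 with $r_2=\tau^{1/2}$ and $r_1=\tau^{-C-1}e^{-7\Lambda/5}$, where $C$ is the exponent in (4.6). Using (4.8) and $M\le\varepsilon$, we get
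$$
k\le\frac\varepsilon\tau\Big(\frac{21}{20}\cdot\frac7{5\pi}\,\Lambda+C(1+\log\tau)\Big).
$$
The coefficient of $\Lambda$ is less than $0.468$. So for small $\delta$,
$$
\frac{dH}{d\tau}=\frac k\varepsilon\le\frac{0.47\,H+C(1+\log\tau)}\tau .
$$
Integration gives $H\le C\tau^{0.47}$, and hence $k\le C\varepsilon\tau^{-0.53}$. By (4.9), $\lambda\le C\varepsilon\tau^{-0.53}$. This improves the first bound in (4.4) when $\varepsilon$ is small.

Both bounds in (4.4) are strict at $s=0$, so by continuity they hold on the whole interval of existence. The continuation norm is controlled by (4.5), by $\|A\|_2'\le C\|\sigma\|_2$, and by $\|P\|_\infty'\le\|\mathcal E\|_\infty$. Hence the solution is global. ∎

### 4.3. Convergence to the uniform disc

*Proof of Theorem 1.3.* Constants may now depend on $u_0$, and $s\ge2$. The convergence of $b$ in (iii) follows from (4.7). Put
$$
\nu(s,\xi)=s\,\sigma(s,\sqrt s\,\xi)=R^2\rho(t,R\xi).
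$$

**Step 1 (Upper bound).** By (4.4), $|\omega(s)-\omega(r)|\le C(1+r)^{-0.06}$ for $r\le s$. The first inequality in (4.8) then gives
$$
\nu\le\sup_\alpha\Big(\frac1s\int_0^se^{\omega(r)-\omega(s)}dr\Big)^{-1}\le1+Cs^{-0.06}. \tag{4.10}
$$

**Step 2 (Second moment).** We use the elementary inequality
$$
\|K*g\|_\infty\le C\|g\|_1^{1/2}\|g\|_\infty^{1/2}. \tag{4.11}
$$
With (4.1) and (4.4), it gives $\|\mathcal E\|_\infty+\|P\|_\infty\le Cs^{-1/2}$.

The vector field $Y=X+P$ satisfies $Y_s+P\cdot\nabla Y=\mathcal E$. Also $\sigma_s+\operatorname{div}(\sigma P+e^{-s}j)=0$, where $j=\operatorname{Im}(\bar\phi\nabla\phi)$. Symmetrization gives $2\int X\cdot\mathcal E\,\sigma=M^2/2\pi$. Using (4.5) to bound $\nabla\phi$, we find
$$
\begin{aligned}
\frac d{ds}\int|Y|^2\sigma&=2\int Y\cdot\mathcal E\,\sigma+2e^{-s}\int Y\cdot(\mathrm{Id}+A)j\\
&=\frac{M^2}{2\pi}+O(s^{-1})+O\big(e^{-s/2}\|Y\phi\|_2\big).
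\end{aligned}
$$
This shows first that $\|Y\phi\|_2^2\le Cs$, and then that $\|Y\phi\|_2^2=\frac{M^2}{2\pi}s+O(\log s)$. Replacing $Y$ by $X$ changes this quantity by $O(1)$. Since $\int_B|\xi|^2d\xi=M^2/2\pi$, we obtain
$$
\int|\xi|^2(\nu-\mathbf 1_B)\,d\xi=O(s^{-1}\log s). \tag{4.12}
$$

**Step 3 (The disc).** Let $r_*$ be the radius of $B$, and let $g=\nu-\mathbf 1_B$. Then $g$ is bounded and $\int g=0$. The function $(|\xi|^2-r_*^2)g$ is nonnegative outside $B$. By (4.10), it is at least $-Cs^{-0.06}$ in $B$. So (4.12) implies
$$
\int\big||\xi|^2-r_*^2\big|\,|g|\,d\xi\le Cs^{-0.06}.
$$
The annulus $\{||\xi|^2-r_*^2|\le s^{-0.03}\}$ has area at most $2\pi s^{-0.03}$. Splitting the plane into this annulus and its complement gives $\|g\|_1\le Cs^{-0.03}$. By (4.11), $\|K*g\|_\infty\le Cs^{-0.015}$.

Since $R\,E(t,R\xi)=(K*\nu)(\xi)$, this proves (ii). Part (i) follows from (ii) and (4.10).

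**Step 4 (Characteristics).** Fix $\alpha$ and put $\eta=Y(s,Z)/\sqrt s$. Then $y/R=\eta+O(s^{-1})$. The field $K*\mathbf 1_B$ is Lipschitz. It equals $\xi/2$ in $B$ and $r_*^2\xi/(2|\xi|^2)$ outside $B$. By Step 3,
$$
s\eta'=\sqrt s\,\mathcal E(s,Z)-\frac\eta2=-\frac\eta2\Big(1-\frac{r_*^2}{|\eta|^2}\Big)_++O(s^{-0.015}).
$$
Hence $D=(|\eta|-r_*)_+$ satisfies $sD'\le-\frac12D+Cs^{-0.015}$, so that $D\le Cs^{-0.015}$. It follows that $|\eta'|\le Cs^{-1.015}$. Therefore $\eta$ converges, and its limit lies in $B$. ∎

## Appendix. Local solvability of (4.1)

We use the standard iteration for such systems (compare [11, 17]). Starting from $(\phi^0,P^0)=(\phi_0,0)$, solve the linear problems
$$
\begin{aligned}
&\phi^{n+1}_s+P^n\cdot\nabla\phi^{n+1}+\tfrac12\phi^{n+1}\operatorname{div}P^n=\tfrac i2e^{-s}\Delta\phi^{n+1},\\
&P^{n+1}_s+P^n\cdot\nabla P^{n+1}+P^{n+1}=K*|\phi^n|^2,
\end{aligned}
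$$
with the initial data of (4.1).

The dispersive term is skew. Moreover,
$$
\|K*|\phi|^2\|_\infty+\|\nabla(K*|\phi|^2)\|_{H^4}\le C\|\phi\|_{H^4}^2,
$$
so no derivative is lost. The commutator estimates used in Step 1 of Proposition 4.3 therefore bound the iterates in $\|\phi\|_{H^4}+\|P\|_\infty+\|\nabla P\|_{H^4}$. The time interval depends only on this norm of the data.

The difference of two iterates is estimated in $\|\phi\|_2+\|P\|_4+\|\nabla P\|_2$, using
$$
\|K*g\|_4\le C\|g\|_{4/3},\qquad\|\nabla(K*g)\|_2\le C\|g\|_2 .
$$
The iteration contracts in this norm on a short interval. This gives a unique solution and the continuation criterion. Continuity in time in the top norm follows from the linear equations, with the regularization argument of [7] as in Lemma 2.2.

Finally, $\frac d{ds}\|X\phi\|_2\le\|P\|_\infty\|\phi\|_2+\|\nabla\phi\|_2$, so the variance stays finite. Since $\nabla P$ is bounded, the flow $Z$ is a diffeomorphism. Define $S$ by (2.3), with $V$ computed from $|w|^2$. Then $e^{iS}w$ belongs to $C(\Sigma)$ and solves (1.1). By uniqueness it equals $u$.
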